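\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tc}{\mathbb{S}}
\newcommand{\Cp}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
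\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of the local law for Gaussian matrices\\ with translation invariant correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the optimal local law and the off-diagonal resolvent decay that Ajanki, Erd\H{o}s and Kr\"uger obtained for Gaussian matrices with translation invariant correlations. A weighted Ward identity along a single Brownian interpolation replaces the stability theory of the self-consistent equation, the analysis of the spectral edges and fluctuation averaging.
\end{abstract}

\noindent{\bf AMS Subject Classification (2010):} \texttt{60B20}, \texttt{15B52}

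\section{Introduction}

A local law states that the resolvent $G(z)=(H-z)^{-1}$ of a large random matrix is essentially deterministic once $\im z$ exceeds the eigenvalue spacing. One of the first such results for correlated entries is due to Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}, who treated Gaussian matrices with a translation invariant covariance. Their proof rests on the stability and edge analysis of the quadratic vector equation in \cite{QVE} and on the local law for Wigner type matrices in \cite{WT}. The fluctuation averaging and the graphical expansion behind the latter have to be adapted to an extra symmetry. More general correlations were later treated through self-consistent equations in \cite{MDE,Che,EKS,AEKS}. The simplest approach to correlated matrices known to us is the zigzag proof of Erd\H{o}s, Henheik and Riabov \cite{EHR}, which starts from a global law and alternates a characteristic flow with a Green function comparison. It assumes that the solution of the Dyson equation is bounded and that the covariance is non-degenerate (`full'). The hypotheses of \cite{AEK} do not imply fullness.

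In this paper we reprove the main theorem of \cite{AEK}, Theorem 2.2 there, under both of its sets of hypotheses. Apart from textbook analysis and It\^o calculus, we only use the existence theorem for the quadratic vector equation, which is needed to state the result. The conclusion is slightly stronger than the original one: the local law holds for every $\im z>0$, and the decay estimate has no additive term $N^{-1/2}$.

The proof is based on one inequality. The Fourier transform $\wh H$ of $H$ has a variance profile $S$, and its resolvent should be close to $M=\diag(m)$, where $-1/m=z+Sm$. Let $W_t$ be a matrix Brownian motion with $W_0=0$ and $W_1$ distributed as $\wh H$. Then
\[
G_t:=\bigl(W_t-z-(1-t)\diag(Sm)\bigr)^{-1}
\]
moves from $M$ to the resolvent of $\wh H$. Its main drift is $G_t\diag(u_t)G_t$, where $u_t$ is $S$ applied to the diagonal of $G_t-M$. We measure each component of $u_t$ in units of the same component of $\sigma:=S\im m$, that is, by $\Lambda_t:=\max_\phi\abs{u_{t,\phi}}/\sigma_\phi$. The vector $\sigma$ is also the weight in the Ward identity for $G_t$, and this gives
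\begin{equation}\label{eq:intro}
\bigl|\Tr PG_t\diag(u_t)G_t\bigr|\le\frac{\Lambda_t}{\tau_t}\,\Tr P\im G_t,
\qquad \tau_t:=1-t+\frac{\im z}{\max_\phi\sigma_\phi},
\end{equation}
for every matrix $P\ge0$. The constant in \eqref{eq:intro} is exactly one, whatever the profile $S$. As a result errors grow essentially like $1/\tau_t$, which is the growth that the optimal local law allows. No operator has to be inverted, and the bulk, the edges and the exterior of the spectrum need not be distinguished.

Several ingredients come from earlier work. The use of the Fourier transform goes back to Girko \cite{Girko} and to Khorunzhy and Pastur \cite{KP}, and we apply it as in \cite{AEK}. The method of characteristics is due to Pastur \cite{Pastur} and was brought to local scales in, among others, \cite{HL,AH,SW}. Closest to our argument are the proof of the weak bulk semicircle law by von Soosten and Warzel \cite{SW}, which also starts from the zero matrix and integrates the Ward identity in time, and the vector-valued characteristics that Erd\H{o}s and Riabov \cite{ER} introduced for the bulk of Wigner type matrices. For flows that add a standard Wigner component, it is known that the Ward identity can replace a stability analysis \cite{EHR}, and errors relative to $\im M$ are used without any shape analysis in \cite{CEH}. Our extension to small $\im z$ is a form of the usual monotonicity argument, see \cite[Section 10]{BK}. The operator $F$ in Section~\ref{sec:qve} and the passage from an $L^2$ to a uniform bound on $m$ are ideas from \cite{QVE}. What we add is the choice of the weight $\sigma$, which closes the estimate for a non-constant profile in a single pass, together with direct proofs of the required bounds on $m$.

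\section{Set-up and main results}

Let $\T:=\Z/N\Z$, represented by the integers in $(-N/2,N/2]$, and let $\Tc:=N^{-1}\T\subset\R/\Z$ be the dual torus. The Fourier transform of a matrix $R=(r_{xy})_{x,y\in\T}$ has the entries
\begin{equation}\label{eq:fourier}
\wh r_{\phi\theta}:=\frac1N\sum_{x,y\in\T}\ee^{2\pi\ii(\phi x-\theta y)}\,r_{xy},\qquad \phi,\theta\in\Tc .
\end{equation}
We study a real symmetric or complex hermitian matrix $H=(h_{ij})_{i,j\in\T}$ with centered, jointly Gaussian entries such that
\begin{equation}\label{eq:cov}
\EE\,h_{ij}\overline{h_{kl}}=\frac1N\bigl(a_{i-k,\,j-l}+b_{i-l,\,j-k}\bigr)
\end{equation}
for two self-adjoint matrices $A=(a_{xy})$ and $B=(b_{xy})$. As in \cite{AEK} (see the remark after Lemma 3.2 and the proof of Corollary 2.4 there), the pair $(A,B)$ is understood to satisfy the compatibility relations
\begin{equation}\label{eq:compat}
\wh a_{\phi\theta}\ge0,\qquad \abs{\wh b_{\phi\theta}}^2\le\wh a_{\phi\theta}\,\wh a_{-\phi,-\theta}.
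\end{equation}
They follow from \eqref{eq:cov} if $\theta\ne-\phi$, and for all $\phi,\theta$ if $B=A$. Remark~\ref{rem:compat} shows why they belong to the definition of the model. The conditions on $A$ are those of \cite{AEK}:
\begin{itemize}
\item[{\bf(D1)}] {\bf Power law decay:} $\sum_{x,y}(1+\abs x+\abs y)^\kappa\abs{a_{xy}}\le1$ for an integer $\kappa\ge1$.
\item[{\bf(D2)}] {\bf Exponential decay:} $\abs{a_{xy}}\le\ee^{-\nu(\abs x+\abs y)}$ for all $x,y$, with $\nu>0$.
\item[{\bf(R1)}] {\bf Non-resonance:} $\sum_x\ee^{2\pi\ii\phi x}a_{x0}\ge\xi_1>0$ for all $\phi$.
\item[{\bf(R2)}] {\bf Strong non-resonance:} $\sum_{x,y}\ee^{2\pi\ii(\phi x-\theta y)}a_{xy}\ge\xi_2>0$ for all $\phi,\theta$.
\end{itemize}
We need (R1) and (R2) only for $\phi,\theta\in\Tc$. The $N$-independent constants in the assumed conditions are the \emph{model parameters}.

\begin{definition}[Stochastic domination]
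For non-negative random variables $X$ and $Y$, depending on $N$ and possibly on further parameters, $X\prec Y$ means that $\PP(X>N^\eps Y)\le N^{-D}$ for all $\eps,D>0$ and $N\ge N_0$. The relation is \emph{uniform} if $N_0$ depends only on $\eps$, $D$ and the model parameters.
\end{definition}

The matrix $S:=\wh A$ is symmetric and has non-negative entries. We use the following fact \cite[Theorem 2.1]{QVE} about such matrices. For each $z$ in the upper half plane $\Cp$ the \emph{quadratic vector equation} (QVE)
\begin{equation}\label{eq:qve}
-\frac1{m_\phi(z)}=z+(Sm(z))_\phi,\qquad\phi\in\Tc,
\end{equation}
has a unique solution $m(z)\in\Cp^{\Tc}$, and each $m_\phi$ is the Stieltjes transform of a probability measure on $\R$. Set
\begin{equation}\label{eq:q}
q_x(z):=\frac1N\sum_{\phi\in\Tc}\ee^{-2\pi\ii x\phi}m_\phi(z),\qquad G(z):=(H-z)^{-1}.
\end{equation}

\begin{theorem}[Local law]\label{thm:main}
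Assume either \emph{(D1)} and \emph{(R2)}, or \emph{(D2)} and \emph{(R1)}. Then, uniformly in $z\in\Cp$,
\begin{subequations}
\begin{align}
\max_{x,y\in\T}\bigl|G_{xy}(z)-q_{x-y}(z)\bigr|&\prec\sqrt{\frac{\im q_0(z)}{N\im z}}+\frac1{N\im z},\label{eq:entry}\\
\Bigl|\frac1N\Tr G(z)-q_0(z)\Bigr|&\prec\frac1{N\im z}.\label{eq:av}
\end{align}
\end{subequations}
There are $C,\nu'>0$, depending only on the model parameters, such that for $\im z\ge1/N$ and $x\in\T$,
\begin{equation}\label{eq:decay}
\abs{q_x(z)}\le C\begin{cases}(1+\abs x)^{-\kappa}&\text{under \emph{(D1)}},\\ \ee^{-\nu'\abs x}&\text{under \emph{(D2)}}.\end{cases}
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.2]{AEK}, which concerns $\im z\ge N^{\gamma-1}$ for a fixed $\gamma>0$. The separate results of \cite{AEK} on the shape of the density and on bulk universality are neither used nor reproved here.

\begin{convention}[Constants and notation]
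Constants $c,C>0$ depend only on the model parameters. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Products, quotients and inequalities of vectors are componentwise. For $f\in\C^{\Tc}$ we put $\avg f:=N^{-1}\sum_\phi f_\phi$ and $\norm f_2:=\avg{\abs f^2}^{1/2}$. The norm $\norm{\cdot}$ is the Euclidean or the operator norm, and $\hs R^2:=\Tr R^*R$. Throughout,
\[
z=E+\ii\eta,\qquad v:=\im m(z),\qquad \varrho:=\avg v=\im q_0(z),\qquad M:=\diag(m(z)).
\]
\end{convention}

\subsection{Structure of the proof}

Section~\ref{sec:flow} proves the local law for $\wh H$ under the assumption that all components of $v$ and $Sv$ are comparable to $\varrho$. Section~\ref{sec:qve} is deterministic. It verifies this assumption and proves \eqref{eq:decay}. The two parts are combined in Section~\ref{sec:proof}.

\section{Local law in Fourier coordinates}\label{sec:flow}

The map $R\mapsto\wh R$ is a unitary conjugation, so $\wh G(z)=(\wh H-z)^{-1}$. Each of the two decay conditions gives $\sum_{x,y}(1+\abs x)\abs{a_{xy}}\lesssim1$. Together with \eqref{eq:compat} this implies
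\begin{equation}\label{eq:size}
\wh a_{\phi\theta}+\abs{\wh b_{\phi\theta}}\lesssim\frac1N,\qquad
\abs{\wh a_{\phi\theta}-\wh a_{\phi'\theta}}\lesssim\frac{\abs{\phi-\phi'}}N,
\end{equation}
where $\abs{\phi-\phi'}$ is the distance in $\R/\Z$.

\begin{lemma}[Fourier transform]\label{lem:fourier}
For a deterministic matrix $R$ with diagonal $d=(R_{\phi\phi})_{\phi\in\Tc}$,
\begin{equation}\label{eq:second}
\EE\,\wh HR\wh H=\diag(Sd)+\mathcal E[R],\qquad
\hs{\mathcal E[R]}\lesssim\frac{\hs R}N,\qquad
\EE\,\abs{\Tr R\wh H}^2\lesssim\frac{\hs R^2}N,
\end{equation}
where $\mathcal E[R]_{\phi\phi'}:=\wh b_{\phi,-\phi'}R_{-\phi',-\phi}$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:cov} into \eqref{eq:fourier}. Substitute $(i,j)=(k+x,l+y)$ in the term with $a$ and $(i,j)=(l+x,k+y)$ in the term with $b$. Summing over $k$ and $l$ gives
\begin{equation}\label{eq:covhat}
\EE\,\wh h_{\phi\theta}\overline{\wh h_{\phi'\theta'}}
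=\wh a_{\phi\theta}\,\delta_{\phi\phi'}\delta_{\theta\theta'}+\wh b_{\phi\theta}\,\delta_{\phi,-\theta'}\delta_{\theta,-\phi'}.
\end{equation}
Multiplying by $R_{\theta\theta'}$ and summing over $\theta,\theta'$ gives the identity in \eqref{eq:second}. We also obtain
\[
\EE\,\abs{\Tr R\wh H}^2=\sum_{\phi,\theta}\bigl(\wh a_{\phi\theta}\abs{R_{\theta\phi}}^2+\wh b_{\phi\theta}R_{\theta\phi}\overline{R_{-\phi,-\theta}}\bigr).
\]
Both bounds now follow from \eqref{eq:size} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}[Compatibility]\label{rem:compat}
For $\theta\neq-\phi$, formula \eqref{eq:covhat} identifies $\wh a_{\phi\theta}$ as a variance and $\wh b_{\phi\theta}$ as a covariance, and \eqref{eq:compat} follows. For $\theta=-\phi$ it only determines the sum $\wh a_{\phi\theta}+\wh b_{\phi\theta}$, and without a restriction on these entries the theorem would be false. Indeed, add to a GUE matrix the Hankel matrix $KN^{-1/2}(\chi_{i+j})_{i,j\in\T}$, with independent standard real Gaussians $\chi_x$. Then \eqref{eq:cov} holds with $a_{xy}=\delta_{x0}\delta_{y0}$ and $b_{xy}=K^2\delta_{x+y,0}$, so $q_0$ does not depend on $K$. But the Hankel matrix is almost surely invertible, so $G(z)\to0$ as $K\to\infty$ for each $N$.
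\end{remark}

The rest of this section proves the following result.

\begin{proposition}[Averaged and isotropic law]\label{prop:law}
Assume \eqref{eq:size}, and suppose that for all large $N$,
\begin{equation}\label{eq:flat}
v_\phi\sim(Sv)_\phi\sim\varrho,\qquad\phi\in\Tc,\quad z\in\Cp.
\end{equation}
Then, uniformly in $z\in\Cp$ and in deterministic unit vectors $w\in\C^{\Tc}$,
\[
\Bigl|\frac1N\Tr(\wh G-M)\Bigr|\prec\frac1{N\eta},\qquad
\abs{w^*(\wh G-M)w}\prec\sqrt{\frac{\varrho}{N\eta}}+\frac1{N\eta}.
\]
\end{proposition}

We fix $\eps\in(0,1/3)$ and $D>0$. In the next two subsections constants may also depend on $\eps$, and $N$ is large in terms of $\eps$, $D$ and the model parameters.

\subsection{Local law above the eigenvalue spacing}

\begin{lemma}[Flow estimate]\label{lem:flow}
Under the assumptions of Proposition~\ref{prop:law}, fix $w$ and a point $z$ with $N\eta\varrho\ge N^{3\eps}$. Then with probability at least $1-N^{-D}$,
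\begin{equation}\label{eq:flowresult}
\Bigl|\frac1N\Tr(\wh G-M)\Bigr|\lesssim\frac{N^{2\eps}}{N\eta},\qquad
\abs{w^*(\wh G-M)w}\lesssim N^{\eps}\sqrt{\frac{\varrho}{N\eta}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The flow.}
A centered Gaussian self-adjoint matrix is, in law, a finite linear combination of deterministic self-adjoint matrices $V_k$ with independent standard real Gaussian coefficients. Choose such $V_k$ for $\wh H$, and let $\beta_k$ be independent standard Brownian motions. For $t\in[0,1]$ set
\[
W_t:=\sum_k\beta_k(t)V_k,\qquad Z_t:=z+(1-t)\diag(Sm),\qquad G_t:=(W_t-Z_t)^{-1}.
\]
The inverse exists because $\im Z_t\ge\eta$. By \eqref{eq:qve} we have $G_0=M$, and $G_1$ has the law of $\wh G(z)$. Let $g_t$ be the diagonal of $G_t$. It\^o's formula gives
\[
\dd G_t=-G_t\,\dd W_t\,G_t+G_t\Bigl(\sum_kV_kG_tV_k-\diag(Sm)\Bigr)G_t\,\dd t .
\]
Since $\sum_kV_kRV_k=\EE\,\wh HR\wh H$, Lemma~\ref{lem:fourier} turns this into
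\begin{equation}\label{eq:ito}
\dd G_t=-G_t\,\dd W_t\,G_t+G_t\bigl(\diag(u_t)+\mathcal E[G_t]\bigr)G_t\,\dd t,\qquad u_t:=S(g_t-m).
\end{equation}

Define the deterministic quantities
\[
\sigma:=Sv,\qquad\Sigma:=\diag(\sigma),\qquad
\tau_t:=1-t+\frac{\eta}{\max_\phi\sigma_\phi},\qquad
\psi_t:=\frac1{N\varrho^2\tau_t}.
\]
Then $\im Z_t=\eta+(1-t)\Sigma\ge\tau_t\Sigma$, and $\Sigma\gtrsim\varrho$ by \eqref{eq:flat}. The Ward identity $\im G_t=G_t(\im Z_t)G_t^*=G_t^*(\im Z_t)G_t$ therefore yields
\begin{equation}\label{eq:ward}
G_t\Sigma G_t^*\le\frac{\im G_t}{\tau_t},\qquad
G_t^*\Sigma G_t\le\frac{\im G_t}{\tau_t},\qquad
\norm{G_t}\lesssim\frac1{\varrho\,\tau_t}.
\end{equation}
The QVE gives $v\le\abs m\le1/\sigma$, so $\varrho\lesssim1$ by \eqref{eq:flat}. Using this, $N\eta\varrho\ge N^{3\eps}$ and $\dot\psi_t=\psi_t/\tau_t$, we get
\begin{equation}\label{eq:psi}
\psi_t\le\psi_1\sim\frac1{N\eta\varrho}\le N^{-3\eps},\qquad
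\frac{\tau_0}{\tau_1}\lesssim N,\qquad
\int_0^t\frac{\psi_s^{\,p}}{\tau_s}\,\dd s\le\frac{\psi_t^{\,p}}{p}\quad(p>0).
\end{equation}

\emph{Step 2: Observables.}
We test $G_t$ against a family $\mathcal P$ of $N+2$ positive semidefinite matrices. The \emph{averaged} ones are $N^{-1}I$ and $P_\phi:=\diag((\wh a_{\phi\theta})_{\theta\in\Tc})$ for $\phi\in\Tc$. They satisfy $\norm P\lesssim1/N$, and for them we set $\alpha=\alpha(P):=1$. The last one is $ww^*$, with $\alpha:=1/2$. For $P\in\mathcal P$ define
\[
\mu(P):=\Tr P\im M,\qquad
X_t(P):=\frac{\Tr P(G_t-M)}{\mu(P)},\qquad
\Lambda_t:=\max_{P\text{ averaged}}\abs{X_t(P)}.
\]
By \eqref{eq:flat}, $\mu(P)\sim\varrho$ for all $P\in\mathcal P$. Since $X_t(P_\phi)=u_{t,\phi}/\sigma_\phi$, we have
\begin{equation}\label{eq:relative}
\abs{u_t}\le\Lambda_t\,\sigma.
\end{equation}
Let $T$ be the first time at which $\max_{P\in\mathcal P}\abs{X_t(P)}\ge\eps$, with $T:=1$ if there is no such time. The processes $X_t(P)$ are continuous and start at zero, so
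\begin{equation}\label{eq:stopped}
\Tr P\im G_t\le(1+\eps)\,\mu(P),\qquad t\le T,\quad P\in\mathcal P.
\end{equation}
We now bound the contributions of the three terms in \eqref{eq:ito} to $X_t(P)$ for $t\le T$. We drop the time index where no confusion can arise.

\emph{Step 3: The main drift.}
By \eqref{eq:relative}, $\diag(u)=\Sigma^{1/2}\Delta\Sigma^{1/2}$ with $\norm\Delta\le\Lambda$. The Cauchy--Schwarz inequality, \eqref{eq:ward} and \eqref{eq:stopped} give
\begin{equation}\label{eq:drift}
\begin{split}
\abs{\Tr PG\diag(u)G}
&\le\Lambda\,\hs{P^{1/2}G\Sigma^{1/2}}\,\hs{\Sigma^{1/2}GP^{1/2}}\\
&\le\frac\Lambda\tau\Tr P\im G\;\le\;(1+\eps)\frac\Lambda\tau\,\mu(P).
\end{split}
\end{equation}

\emph{Step 4: The error terms.}
From $\Sigma\gtrsim\varrho$, \eqref{eq:ward} and \eqref{eq:stopped} we obtain
\[
\hs G^2\lesssim\frac{\Tr\im G}{\varrho\tau}\lesssim\frac N\tau,\qquad
\norm{Gw}^2+\norm{G^*w}^2\lesssim\frac{w^*(\im G)w}{\varrho\tau}\lesssim\frac1\tau .
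\]
For averaged $P$ it follows that $\hs{GPG}\le\norm G\norm P\hs G\lesssim N^{-1/2}\varrho^{-1}\tau^{-3/2}$. For $P=ww^*$ we have $\hs{GPG}=\norm{Gw}\norm{G^*w}\lesssim\tau^{-1}$. In both cases,
\begin{equation}\label{eq:GPG}
\frac{\hs{GPG}}{\mu(P)}\lesssim\Bigl(\frac N\tau\Bigr)^{1/2}\psi^{\alpha}.
\end{equation}
By \eqref{eq:second}, \eqref{eq:GPG} and \eqref{eq:psi}, the term with $\mathcal E$ contributes at most
\begin{equation}\label{eq:Eterm}
\int_0^t\frac{\hs{G_sPG_s}\,\hs{\mathcal E[G_s]}}{\mu(P)}\,\dd s
\lesssim\int_0^t\frac{\psi_s^\alpha}{\tau_s}\,\dd s\lesssim\psi_t^\alpha .
\end{equation}
The stopped martingale term is $L_t:=-\mu(P)^{-1}\int_0^{t\wedge T}\Tr(G_sPG_s\,\dd W_s)$. We have $\sum_k\abs{\Tr RV_k}^2=\EE\,\abs{\Tr R\wh H}^2$. So, by the same three estimates, the quadratic variations of the real and imaginary parts of $L$ at any time $t\in[0,1]$ are at most
\[
C\int_0^{t\wedge T}\frac{\hs{G_sPG_s}^2}{N\mu(P)^2}\,\dd s
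\lesssim\int_0^t\frac{\psi_s^{2\alpha}}{\tau_s}\,\dd s\lesssim\psi_t^{2\alpha}.
\]
A continuous real martingale that starts at zero and has quadratic variation at most $b$ reaches the level $\lambda$ in modulus with probability at most $2\ee^{-\lambda^2/(2b)}$. Hence, for each fixed $t$,
\[
\PP\Bigl(\sup_{s\le t}\abs{L_s}>N^{\eps/2}\psi_t^\alpha\Bigr)\le4\ee^{-cN^\eps}.
\]
We apply this to all $P\in\mathcal P$ and to the times $t_j\in[0,1]$ defined by $\tau_{t_j}=2^j\tau_1$, $j\ge0$. By \eqref{eq:psi} there are $O(\log N)$ such times, and for every $t\in[0,1]$ there is a $t_j\ge t$ with $\psi_{t_j}\le2\psi_t$. Thus, on an event $\Omega$ of probability at least $1-N^{-D}$, we have $\abs{L_t}\le2N^{\eps/2}\psi_t^\alpha$ for all $t\in[0,1]$ and all $P\in\mathcal P$.

\emph{Step 5: Closing the estimate.}
On $\Omega$, the equation \eqref{eq:ito} and the bounds \eqref{eq:drift} and \eqref{eq:Eterm} yield
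\begin{equation}\label{eq:master}
\abs{X_t(P)}\le(1+\eps)\int_0^t\frac{\Lambda_s}{\tau_s}\,\dd s+N^\eps\psi_t^{\alpha(P)},\qquad t\le T,\quad P\in\mathcal P.
\end{equation}
Take the maximum over the averaged $P$ and apply Gr\"onwall's inequality. Using $\psi_s\tau_s=\psi_t\tau_t$ and $\tau_0/\tau_1\lesssim N$, we find for $t\le T$ that
\begin{align*}
\Lambda_t&\le N^\eps\psi_t+(1+\eps)\int_0^t\frac{N^\eps\psi_s}{\tau_s}\Bigl(\frac{\tau_s}{\tau_t}\Bigr)^{1+\eps}\dd s\\
&\le N^\eps\psi_t\Bigl[1+\frac{1+\eps}\eps\Bigl(\frac{\tau_0}{\tau_t}\Bigr)^{\eps}\Bigr]\;\lesssim\;N^{2\eps}\psi_t .
\end{align*}
Inserting this into \eqref{eq:master} for $P=ww^*$ and using \eqref{eq:psi} gives
\[
\abs{X_t(ww^*)}\lesssim N^{2\eps}\psi_t+N^\eps\psi_t^{1/2}\lesssim N^\eps\psi_t^{1/2}.
\]
In particular $\max_P\abs{X_T(P)}\lesssim N^{-\eps/2}$, which is less than $\eps$ for large $N$. By continuity, $T=1$ on $\Omega$. The last two displays at $t=1$, multiplied by $\mu(P)\sim\varrho$, give \eqref{eq:flowresult}.
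\end{proof}

\subsection{Extension to all spectral parameters}

Let $z=E+\ii\eta$ and $z_*=E+\ii\eta_*$ with $0<\eta\le\eta_*$. For real $\lambda$ we have $\abs{\lambda-z_*}\le(\eta_*/\eta)\abs{\lambda-z}$, and hence
\[
\Bigl|\frac1{\lambda-z}-\frac1{\lambda-z_*}\Bigr|
\le\frac{\eta_*}{\abs{\lambda-z}\abs{\lambda-z_*}}
\le\frac{\eta_*}\eta\,\im\frac1{\lambda-z_*}.
\]
Consequently, the Stieltjes transform $f$ of any probability measure satisfies
\begin{equation}\label{eq:mono}
\abs{f(z)-f(z_*)}\le\frac{\eta_*}\eta\,\im f(z_*).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:law}]
If $N\eta\varrho(z)\ge N^{3\eps}$, we use Lemma~\ref{lem:flow}. Otherwise, note that $\eta'\varrho(E+\ii\eta')$ is continuous in $\eta'$ and tends to one as $\eta'\to\infty$. So there is a deterministic $z_*=E+\ii\eta_*$ with $\eta_*>\eta$ and $N\eta_*\varrho(z_*)=N^{3\eps}$.

For $P=N^{-1}I$ or $P=ww^*$, the functions $f:=\Tr P\wh G$ and $f_0:=\Tr PM$ are Stieltjes transforms of probability measures. By \eqref{eq:flat}, $\im f_0(z_*)\lesssim\varrho(z_*)$. At $z_*$ both right hand sides in \eqref{eq:flowresult} are at most $\varrho(z_*)$. Thus, with probability at least $1-N^{-D}$, we have $\abs{f(z_*)-f_0(z_*)}\lesssim\varrho(z_*)$, and therefore also $\im f(z_*)\lesssim\varrho(z_*)$. Applying \eqref{eq:mono} to $f$ and $f_0$ gives
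\[
\abs{f(z)-f_0(z)}\lesssim\frac{\eta_*\varrho(z_*)}\eta=\frac{N^{3\eps}}{N\eta}.
\]
Since $\eps$ and $D$ were arbitrary, the proposition follows.
\end{proof}

\section{Bounds on the solution of the QVE}\label{sec:qve}

Throughout this section we make the assumptions of Theorem~\ref{thm:main}. The non-resonance conditions enter only through the next lemma.

\begin{lemma}[Mass of the rows]\label{lem:rows}
There are $\delta>0$ and $N_1$, depending only on the model parameters, such that for $N\ge N_1$,
\begin{equation}\label{eq:rows}
\sum_{\theta\in J}\wh a_{\phi\theta}\ge\delta\qquad\text{for all }\phi\in\Tc\text{ and all }J\subset\Tc\text{ with }\abs J\ge N/4.
\end{equation}
\end{lemma}

Under (R2) this holds with $\delta=\xi_2/4$. Under (D2) and (R1) it follows from Montel's theorem, as shown in the appendix. For vectors $f\ge0$ the lemma has two consequences:
\begin{itemize}
\item[(a)] If $f\ge\lambda$ at $N/4$ or more points, then $Sf\ge\delta\lambda$ everywhere.
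\item[(b)] $Sf\ge\delta\avg f$ at more than $3N/4$ points.
\end{itemize}
The first is immediate. If the second failed, then $J:=\{\phi:(Sf)_\phi<\delta\avg f\}$ would have at least $N/4$ points. The symmetry of $S$ would then give the contradiction $\delta\avg f>\avg{\one_J\,Sf}=\avg{f\,S\one_J}\ge\delta\avg f$.

\begin{lemma}[Bounded solution]\label{lem:bounded}
For $N\ge N_1$, $z\in\Cp$ and $\phi\in\Tc$,
\[
\abs{m_\phi}\sim\frac1{1+\abs z},\qquad v_\phi\sim(Sv)_\phi\sim\varrho .
\]
\end{lemma}

\begin{proof}
Put $r:=\abs m$ and $F_{\phi\theta}:=r_\phi\wh a_{\phi\theta}r_\theta$. Taking the imaginary part of \eqref{eq:qve}, and the modulus of $1+zm=-m\,Sm$, we get
\begin{equation}\label{eq:imqve}
v=r^2(\eta+Sv),\qquad\bigl|1-\abs z\,r\bigr|\le r\,Sr=F\one.
\end{equation}
The first relation shows that $F(v/r)\le v/r$. Since $F$ is symmetric with non-negative entries and $v/r>0$, the Schur test gives $\norm F\le1$. The second relation then yields $\abs z\norm r_2\le2$.

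\emph{Step 1: The $L^2$ bound.}
Let $\lambda:=c/(1+\abs z)$ and $J:=\{\phi:r_\phi\le\lambda\}$. Multiply $1\le\abs z\,r+F\one$ by $\one_J$ and average. By \eqref{eq:size} and $\norm F\le1$,
\[
\frac{\abs J}N\le\abs z\lambda+\avg{\one_JF\one_J}+\avg{\one_JF\one_{J^c}}
\le c+Cc^2+\norm{\one_J}_2\norm{\one_{J^c}}_2\le c+Cc^2+\frac12 .
\]
We choose $c$ so small that the right hand side is at most $3/4$. Then $r>\lambda$ at $N/4$ or more points, and (a) gives $Sr\ge\delta\lambda$. Hence $1\ge\norm{F\one}_2\ge\delta\lambda\norm r_2$, that is, $\norm r_2\lesssim1+\abs z$. Together with $\abs z\norm r_2\le2$ this proves $\norm r_2\lesssim1$.

\emph{Step 2: The uniform bound.}
By \eqref{eq:qve}, \eqref{eq:size} and Step 1,
\begin{equation}\label{eq:lip}
\Bigl|\frac1{m_\phi}+z\Bigr|\lesssim1,\qquad
\Bigl|\frac1{m_\phi}-\frac1{m_\theta}\Bigr|\lesssim\abs{\phi-\theta}.
\end{equation}
Suppose $r_\phi>1$. The points $\theta=\phi+j/N$ with $0\le j\le N/r_\phi$ are distinct, and there are at least $N/r_\phi$ of them. At each of them $r_\theta\gtrsim r_\phi$, by the second bound in \eqref{eq:lip}. Thus $r_\phi\lesssim\norm r_2^2\lesssim1$. This proves $r\lesssim1$, and the first bound in \eqref{eq:lip} now gives $r\sim1/(1+\abs z)$.

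\emph{Step 3: The imaginary part.}
With $\omega:=(1+\abs z)^{-2}$, the first relation in \eqref{eq:imqve} becomes $v\sim\omega(\eta+Sv)$. By (b), $v\gtrsim\omega\varrho$ at more than $3N/4$ points. By (a), $Sv\gtrsim\omega\varrho$ everywhere. Also $Sv\lesssim\varrho$ by \eqref{eq:size}. Therefore
\begin{equation}\label{eq:vbounds}
\omega(\eta+\omega\varrho)\lesssim v_\phi\lesssim\omega(\eta+\varrho).
\end{equation}
Averaging the upper bound gives $\varrho\le C\omega(\eta+\varrho)$. If $C\omega\le1/2$ then $\varrho\le\eta$, and otherwise $\omega\sim1$. In either case the two sides of \eqref{eq:vbounds} are comparable. So the components of $v$ are comparable to one another, and hence to their average $\varrho$. Finally $Sv\sim\varrho$, because $\delta\le S\one\lesssim1$.
\end{proof}

\begin{lemma}[Decay of $q_x$]\label{lem:decay}
The bound \eqref{eq:decay} holds.
\end{lemma}

\begin{proof}
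For $\eta\ge1/N$ we have $\abs{q_x}\le1/\eta\le N$. Hence finitely many values of $N$ can be absorbed into $C$, and we may assume that $N$ is large. By Lemma~\ref{lem:bounded}, $\abs{q_y}\lesssim1$ for all $y$, which settles the case $x=0$. Consider the trigonometric polynomial
\[
p(\zeta):=z+\sum_{x\in\T}\Bigl(\sum_{y\in\T}a_{xy}\,q_y\Bigr)\ee^{2\pi\ii x\zeta}.
\]
By \eqref{eq:fourier}, \eqref{eq:qve} and \eqref{eq:q}, we have $p(\phi)=-1/m_\phi$ for $\phi\in\Tc$. In particular $\abs p\gtrsim1$ on $\Tc$. Since $\abs{p'}\lesssim1$ on $\R$ and $N$ is large, $\abs p\gtrsim1$ on all of $\R$. Thus $f:=-1/p$ is a smooth periodic function that agrees with $m$ on $\Tc$.

Let $\nabla f(\phi):=f(\phi+1/N)-f(\phi)$. Summation by parts gives, for every integer $k\ge0$,
\[
(\ee^{2\pi\ii x/N}-1)^k\,q_x=\frac1N\sum_{\phi\in\Tc}\ee^{-2\pi\ii x\phi}\,\nabla^kf(\phi).
\]
Here $\abs{\nabla^kf}\le N^{-k}\sup_\R\abs{f^{(k)}}$ and $\abs{\ee^{2\pi\ii x/N}-1}\ge4\abs x/N$. Hence
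\begin{equation}\label{eq:parts}
\abs{q_x}\le(4\abs x)^{-k}\sup_\R\abs{f^{(k)}},\qquad x\ne0.
\end{equation}

Under (D1), the derivatives $p',\dots,p^{(\kappa)}$ are bounded on $\R$ by a constant. So is $f^{(\kappa)}$, and we take $k=\kappa$ in \eqref{eq:parts}.

Under (D2), $\abs{p'}\lesssim1$ on the strip $\abs{\im\zeta}\le\nu/(4\pi)$. Hence $f$ is holomorphic and $\abs f\lesssim1$ on a strip $\abs{\im\zeta}\le\nu_1$ with $\nu_1\sim1$. Cauchy's estimate gives $\sup_\R\abs{f^{(k)}}\le Ck!\,\nu_1^{-k}$ with $C$ independent of $k$. For $k=\lfloor\nu_1\abs x\rfloor$ we have $k!\le(\nu_1\abs x)^k$, and \eqref{eq:parts} yields $\abs{q_x}\le C\,4^{-k}\le4C\cdot4^{-\nu_1\abs x}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:bounded} verifies \eqref{eq:flat}, so Proposition~\ref{prop:law} applies. Since $\Tr G=\Tr\wh G$ and $q_0=N^{-1}\Tr M$, its first estimate is \eqref{eq:av}. For the unit vectors $e_x:=(N^{-1/2}\ee^{2\pi\ii x\phi})_{\phi\in\Tc}$, the definitions \eqref{eq:fourier} and \eqref{eq:q} and polarization give
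\[
G_{xy}-q_{x-y}=e_x^*(\wh G-M)e_y=\frac14\sum_{k=0}^3\ii^{-k}(e_x+\ii^ke_y)^*(\wh G-M)(e_x+\ii^ke_y).
\]
The second estimate of Proposition~\ref{prop:law} and a union bound over $x,y,k$ prove \eqref{eq:entry}. The bound \eqref{eq:decay} is Lemma~\ref{lem:decay}.
\end{proof}

\begin{remark}[Simultaneous bounds]
The estimates \eqref{eq:entry} and \eqref{eq:av} also hold on a single event for all $z$ with $\eta\ge1/N$. For $\abs z\le N^2$, take a union bound over a net of mesh $N^{-6}$, and use that $G$ and $m$ are $N^2$-Lipschitz while $1/(N\eta)\ge N^{-3}$. For $\abs z>N^2$, note that the entries of $\wh H$ have variance $O(1/N)$, so that $\norm{\wh H}\le N$ outside an event of probability at most $CN^2\ee^{-cN}$. Then $\norm{\wh G+1/z}\le2N/\abs z^2$ and $\norm{M+1/z}\lesssim\abs z^{-3}$, and both are $O(1/(N\eta))$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:rows} under \emph{(D2)} and \emph{(R1)}]
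Suppose the claim fails for some $\nu$ and $\xi_1$. Then there are dimensions $N_n\to\infty$, matrices $A_n=(a^{(n)}_{xy})$ satisfying the assumptions with these parameters, points $\phi_n$, and sets $J_n$ with $\abs{J_n}\ge N_n/4$, for which the sum in \eqref{eq:rows} tends to zero. Put
\[
f_n(\zeta):=\sum_{x,y}a^{(n)}_{xy}\,\ee^{2\pi\ii(x\zeta-y\phi_n)}.
\]
On the dual torus $\Tc_n$ we have $f_n(\theta)=N_n\,\wh a^{(n)}_{\phi_n\theta}\ge0$, by the symmetry of $\wh A_n$. The choice of $J_n$ and (R1) give
\begin{equation}\label{eq:app}
\frac1{N_n}\sum_{\theta\in J_n}f_n(\theta)\to0,\qquad
\frac1{N_n}\sum_{\theta\in\Tc_n}f_n(\theta)=\sum_x\ee^{2\pi\ii\phi_nx}a^{(n)}_{x0}\ge\xi_1 .
\end{equation}
By (D2), the $1$-periodic holomorphic functions $f_n$ are uniformly bounded on $\abs{\im\zeta}<\nu/(4\pi)$. By Montel's theorem a subsequence converges, uniformly on $\R$, to a periodic function $f$ that is holomorphic on this strip. The second relation in \eqref{eq:app} shows that $f\not\equiv0$, so $f$ has finitely many zeros in $\R/\Z$.

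Cover these zeros by finitely many open arcs of total length at most $1/16$. Off the arcs, $\abs f\ge2b$ for some $b>0$. For large $n$ in the subsequence, the arcs contain at most $N_n/8$ points of $\Tc_n$, and $f_n\ge b$ at all other points of $\Tc_n$. The first expression in \eqref{eq:app} is then at least $b/8$, which is a contradiction.
\end{proof}

\end{document}
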